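\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\cost}{\operatorname{cost}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}

\title{Approximate Dual Separation for the Cluster LP:\\
a Short Proof by Completing the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the approximate separation theorem of
Garc\'ia-Soriano and Schohn for the cluster LP of correlation clustering.
The theorem provides a deterministic algorithm that, on signed vertex weights
$q$, produces a violated dual constraint or certifies the feasibility of
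$q/(1+\varepsilon)$.

The original proof treats three cost regimes separately and relies on
algorithmic weak regularity. Ours needs neither the regimes nor regularity.
Adding two squares to the separation objective makes it convex. If the squares
are centered near the average neighborhood vector of a set, then their value on
that set is at most $\varepsilon$ times its cost. Pairwise independent sampling
gives a short list containing a suitable center. The running time is
$(2/\varepsilon)^{O(1/\varepsilon^2)}$ times a fixed polynomial in the input
length.

As in the original work, near-optimal primal and dual solutions of the cluster
LP follow. One additional linear constraint extends the argument to seeded and
capacitated clustering.
\end{abstract}

\section{Introduction}
In Correlation Clustering~\cite{BBC04}, each pair of objects is labeled positive
or negative. We must partition the objects, paying one unit for each positive
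pair that is split and for each negative pair that is kept together. Rounding
the metric LP gave approximation ratios of $4$~\cite{CGW05},
$2.5$~\cite{ACN08} and $2.06$~\cite{CMSY15}. Stronger relaxations then gave
$1.994+\varepsilon$~\cite{CLN22} and $1.73+\varepsilon$~\cite{CLLN23}.

Cao et al.~\cite{Cao24} reached $1.485+\varepsilon$ with the \emph{cluster LP},
whose variables are indexed by all vertex sets. Their solver and its
sublinear-time successor~\cite{Cao25} are analyzed against the best integral
clustering. Garc\'ia-Soriano and Schohn~\cite{GS26} showed how to approximate
the fractional optimum itself. Their main theorem is an approximate separation
oracle for the dual LP. Together with a separate rounding theorem, it gives
their $(1.3865+\varepsilon)$-approximation.

\subsection{Our contributions}
We give a simpler proof of the separation theorem and of its consequences for
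the LP~\cite[Theorems~1.1 and~2.1, Corollaries~2.3 and~2.4]{GS26}. The factor
$2^{\poly(1/\varepsilon)}$ in their running time becomes explicit. Throughout,
$n$ is the number of vertices and $\langle q\rangle$ is the encoding length
of~$q$.

\begin{theorem}[Approximate dual separation]\label{thm:intro}
Let $0<\varepsilon\le1$. Given a rational vector $q$, one can deterministically
find a constraint of the cluster-LP dual that $q$ violates, or else certify that
$q/(1+\varepsilon)$ is feasible, in time
$(2/\varepsilon)^{O(1/\varepsilon^2)}(n+\langle q\rangle)^{O(1)}$.
Moreover, a feasible primal solution of polynomial support and a feasible dual
solution, with values within a factor $1+\varepsilon$ of each other, can be
computed deterministically in time
$(2/\varepsilon)^{O(1/\varepsilon^2)}n^{O(1)}$.
\end{theorem}

The proof in~\cite{GS26} compares the cost of an unknown violating set with its
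squared size, and uses a different algorithm when this ratio is large, small or
intermediate. The intermediate case requires an iterated threshold closure, the
deterministic weak regularity algorithm of~\cite{FLZ19}, and the solution and
rounding of a grid of aggregated LPs. With the parameters chosen there, the
bound on the dimension of this grid is $O(\varepsilon^{-128})$.

The regimes arise because the error of weak regularity is proportional to a
squared size, whereas the available margin is proportional to the cost. Our
error is proportional to the cost from the start, so a single argument covers
all sets. The only algorithmic black box in our oracle is convex quadratic
programming.

No result of~\cite{GS26} is used in our proofs. Their rounding and hardness
theorems are independent of the separation theorem, and we do not reprove them.

\paragraph{Additional applications.}
The oracle also works when each cluster may contain only a bounded number of
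vertices from a prescribed set. This covers the seeded cluster LP
of~\cite{GS26}. It also covers the capacitated cluster LP, for which Ma et
al.~\cite{Ma26} state a running time of $n^{\poly(1/\varepsilon)}$.

\paragraph{Organization.}
Section~\ref{sec:dual} fixes notation and states the results formally, and
Section~\ref{sec:overview} sets up the proof.
Sections~\ref{sec:localization}--\ref{sec:recovery} contain one lemma each, and
Section~\ref{sec:together} combines them. The standard reductions to separation
are in Appendix~\ref{app:corollaries}, and the applications are in
Appendix~\ref{app:applications}.

\subsection{Related work}
From~\cite{GS26} we keep the plan of localizing a hidden set and then recovering
a violated constraint. The identity~\eqref{eq:squares} also appears there, in
terms of symmetric differences. Our localization step adapts an argument from
preclustering~\cite{CLLN23,Cao24}: in a suitable near-optimal clustering, each
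vertex is adjacent to noticeably more than half of its cluster, so two vertices
of a cluster have many common neighbors of comparable degree. We apply this
argument to a minimal violating set. Preclustering has recently been extended to
pseudometric weights~\cite{FLL26}.

The variance bound for a sample mean was used for $k$-means by Inaba, Katoh and
Imai~\cite{IKI94}. Sampling from a superset of an unknown cluster and trying all
subsamples is known as \emph{superset sampling}~\cite{KSS04,ABS10}.
Lemma~\ref{lem:list} is this technique, derandomized by two-point
sampling~\cite{CG89}. Samples from an unknown cluster are also used for
correlation clustering in~\cite{CLPTYZ24,Cao25}.

Arora, Karger and Karpinski~\cite{AKK99} approximate dense quadratic programs by
estimating a matrix--vector product from a sample and then solving a relaxation.
Adding squares to make a $0$--$1$ quadratic objective convex is a familiar device
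in integer programming; see~\cite{BEP09}. What we add is a choice of squares
whose value on a set can be charged to its clustering cost.

\section{The cluster LP and its separation problem}\label{sec:dual}
Let $G=(V,E^+)$ be the graph of positive pairs; all other pairs are negative.
Write $d(u)$ for the degree of $u$ and $\Gamma(u)$ for its closed neighborhood,
so that $|\Gamma(u)|=d(u)+1$. For $S\subseteq V$, put
\[
  \cost(S)=\#\{\text{negative pairs inside }S\}
  +\tfrac12\,\#\{\text{positive pairs leaving }S\},
  \qquad q(S)=\sum_{u\in S}q_u .
\]
The cluster LP and its dual, with common value $\OPT_{\mathrm{LP}}$, are
\begin{align}
  &\min\Bigl\{\sum_{S\subseteq V}\cost(S)z_S\ :\ z\ge0,\ \
     \sum_{S\ni u}z_S=1\ \ \forall u\in V\Bigr\},\label{eq:primal}\\
  &\max\bigl\{q(V)\ :\ q\in\mathbb R^V,\ \
     q(S)\le\cost(S)\ \ \forall S\subseteq V\bigr\}.\label{eq:dual}
\end{align}
The coordinates of $q$ may have either sign. Since costs are nonnegative,
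feasibility of $q/(1+\varepsilon)$ persists when $\varepsilon$ increases. We
therefore assume from now on that $1/\varepsilon$ is a positive integer.

\begin{theorem}[Approximate separation]\label{thm:main}
Given $G$, $\varepsilon$ and $q\in\mathbb Q^V$, a deterministic algorithm finds
a set $T$ with $q(T)>\cost(T)$, or else correctly declares $q/(1+\varepsilon)$
feasible for~\eqref{eq:dual}, using
$(2/\varepsilon)^{O(1/\varepsilon^2)}(n+\langle q\rangle)^{O(1)}$ bit operations.
\end{theorem}

\begin{corollary}[Minimum ratio]\label{cor:ratio}
Suppose that $q$ has a positive coordinate. Within the same time bound, one can
minimize $\rho(S)=\cost(S)/q(S)$ over the sets with $q(S)>0$, up to a factor
$1+\varepsilon$.
\end{corollary}

\begin{corollary}[Primal and dual solutions]\label{cor:lp}
In deterministic time $(2/\varepsilon)^{O(1/\varepsilon^2)}n^{O(1)}$, one can
find a feasible solution $z$ of~\eqref{eq:primal} with polynomial support and a
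feasible solution $q$ of~\eqref{eq:dual} such that
$\sum_S\cost(S)z_S\le(1+\varepsilon)q(V)$.
\end{corollary}

Theorem~\ref{thm:intro} is the conjunction of Theorem~\ref{thm:main} and
Corollary~\ref{cor:lp}.

\section{Technical overview}\label{sec:overview}
Call $S$ a \emph{witness} if $q(S)>(1+\varepsilon)\cost(S)$. Witnesses are
nonempty, and $q/(1+\varepsilon)$ is feasible exactly when there are none. Our
task is to find a violated constraint whenever a witness exists.

\paragraph{Parameters.}
We use
\[
  \gamma=\frac{\varepsilon}{8},\qquad t=\frac1{\gamma^2}=\frac{64}{\varepsilon^2}.
\]

\paragraph{Cost as a sum of squares.}
Let $\one_S\in\{0,1\}^V$ be the indicator vector of $S$, let
$a_u=\one_{\Gamma(u)}$, and let $A$ be the symmetric matrix with columns $a_u$.
Its diagonal entries are $1$. All norms are Euclidean. For $u\in S$, the number
$\|a_u-\one_S\|^2$ counts the negative neighbors of $u$ inside $S$ and its
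positive neighbors outside $S$. Hence
\begin{equation}\label{eq:squares}
  \cost(S)=\frac12\sum_{u\in S}\|a_u-\one_S\|^2 .
\end{equation}
We use this identity in two ways. First, expanding the squares gives
$\cost(S)-q(S)=L(\one_S)$, where
\begin{equation}\label{eq:L}
  L(x)=\frac12\Bigl(\sum_{u}x_u\Bigr)^2-x^{\mathsf T}Ax
  +\sum_u\Bigl(\frac{|\Gamma(u)|}2-q_u\Bigr)x_u .
\end{equation}
Second, define the \emph{centroid} and the \emph{variance} of a nonempty set $S$
by
\[
  \mu_S=\frac1{|S|}\sum_{u\in S}a_u=\frac{A\one_S}{|S|},
  \qquad
  \sigma_S^2=\frac1{|S|}\sum_{u\in S}\|a_u-\mu_S\|^2 .
\]
Since $\sum_{u\in S}(a_u-\mu_S)=0$, identity~\eqref{eq:squares} can be rewritten
as
\begin{equation}\label{eq:variance}
  \sigma_S^2+\|\mu_S-\one_S\|^2=\frac{2\cost(S)}{|S|}.
\end{equation}

\paragraph{The three steps.}
Say that $m\in\mathbb R^V$ is a \emph{center} for $S$ if
\begin{equation}\label{eq:center}
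  \|m-\mu_S\|^2\le\frac{8\sigma_S^2}{t}=8\gamma^2\sigma_S^2 .
\end{equation}
Given the size of a witness and a center for it, one convex program yields a
violated constraint (Lemma~\ref{lem:recovery}). Every nonempty set has a center
that is an average of $t$ columns of $A$, because the mean of $t$ independent
samples has expected squared error $\sigma_S^2/t$. Trying all such averages
would already give an oracle, but with a factor $n^{O(t)}$ in its running time.

The other two lemmas serve only to take $t$ out of the exponent of $n$.
Lemma~\ref{lem:localization} finds a universe in which some witness has density
at least $2/t$. Lemma~\ref{lem:list} lists centers for all subsets of that
density.

\section{Localization}\label{sec:localization}
For $v\in V$, define
\[
  P(v)=\{w\in\Gamma(v):d(w)\le d(v)\},
  \qquad
  U(v)=\bigl\{u\in V:|\Gamma(u)\cap P(v)|\ge\gamma|\Gamma(v)|\bigr\}.
\]

\begin{lemma}[Localization of a minimal witness]\label{lem:localization}
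Suppose that $q_u\le d(u)/2$ for all $u\in V$, and let $S$ be an
inclusion-minimal witness. Then some $v\in S$ satisfies $S\subseteq U(v)$ and
$|U(v)|\le t|S|/2$.
\end{lemma}

\begin{proof}
Let $s=|S|$ and $u\in S$. By~\eqref{eq:L} with $q=0$,
\[
  \cost(S)-\cost(S\setminus\{u\})=\frac{d(u)}2+s+1-2|\Gamma(u)\cap S|.
\]
As $S$ is a witness and $S\setminus\{u\}$ is not, this difference is less than
$q_u/(1+\varepsilon)\le d(u)/(2(1+\varepsilon))$. Rearranging and using
$\varepsilon\le1$, we obtain
\begin{equation}\label{eq:majority}
  |\Gamma(u)\cap S|>\frac s2+\frac12+\frac{\varepsilon\,d(u)}{4(1+\varepsilon)}
  \ge\frac s2+\gamma|\Gamma(u)|
  \qquad\text{for every }u\in S .
\end{equation}

Choose $v\in S$ with $d(v)$ maximum, so that $\Gamma(v)\cap S\subseteq P(v)$.
For $u\in S$, inequality~\eqref{eq:majority} gives
\[
  |\Gamma(u)\cap P(v)|\ge|\Gamma(u)\cap S|+|\Gamma(v)\cap S|-s>\gamma|\Gamma(v)|.
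\]
Thus $S\subseteq U(v)$. To bound the size of $U(v)$, count incidences with
$P(v)$:
\[
  \gamma|\Gamma(v)|\,|U(v)|\le\sum_{u\in V}|\Gamma(u)\cap P(v)|
  =\sum_{w\in P(v)}|\Gamma(w)|\le|\Gamma(v)|^2 .
\]
The left side of~\eqref{eq:majority} is at most $s$, so
$|\Gamma(v)|\le s/(2\gamma)$. Hence $|U(v)|\le|\Gamma(v)|/\gamma\le ts/2$.
\end{proof}

\section{Sampling: a short list of centers}\label{sec:list}

\begin{lemma}[Deterministic superset sampling]\label{lem:list}
Given a nonempty $U\subseteq V$, one can deterministically construct, in time
$t^{O(t)}n^{O(1)}$, a list $\mathcal M(U)$ that contains a center for every
$S\subseteq U$ with $|U|\le t|S|/2$. The list has at most $4t^{4t+2}n^2$
entries, each an average of at most $2t$ columns of $A$, with repetition
allowed.
\end{lemma}

\begin{proof}
By Bertrand's postulate there is a prime $p$ with $t|U|\le p\le2t|U|$. Fix a map
$\phi:\mathbb Z_p\to U\cup\{\bot\}$ under which each vertex of $U$ has exactly
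$t$ preimages. For each seed $(\alpha,\beta)\in\mathbb Z_p^2$, put
$w_j=\phi(\alpha j+\beta)$ for $j=1,\dots,t^2$. For each nonempty set $J$ of at
most $2t$ indices $j$ with $w_j\ne\bot$, add the vector
$|J|^{-1}\sum_{j\in J}a_{w_j}$ to the list. This produces at most
$p^2(t^2)^{2t}\le4t^{4t+2}n^2$ vectors.

Now fix $S$ as in the statement, and let $s=|S|$ and $k=\lceil p/s\rceil$. Then
$k\le p$, and $k\le t^2$ because $p\le2t|U|\le t^2s$. Choose the seed uniformly
at random. Since $1,\dots,k$ are distinct modulo $p$, the samples
$w_1,\dots,w_k$ are pairwise independent. Each of them equals any given vertex
of $U$ with probability $t/p$. Put
\[
  J=\{j\le k:w_j\in S\},\qquad
  Z=\sum_{j\in J}(a_{w_j}-\mu_S),\qquad
  r=\E|J|=\frac{kts}{p}\in[t,t+1].
\]
The vector $Z$ is the sum of the $k$ pairwise independent terms
$\one[w_j\in S](a_{w_j}-\mu_S)$, each of mean zero. Likewise, $|J|$ is a sum of
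pairwise independent indicators. Therefore
\[
  \E\|Z\|^2=\frac{kt}{p}\sum_{u\in S}\|a_u-\mu_S\|^2=r\sigma_S^2,
  \qquad
  \E\bigl[(|J|-r)^2\bigr]\le r .
\]
A nonnegative random variable exceeds twice its mean with probability strictly
less than $1/2$. So some seed satisfies both $\|Z\|^2\le2r\sigma_S^2$ and
$(|J|-r)^2\le2r$. As $r\ge t\ge64$, the second inequality gives
$r/2\le|J|\le3r/2\le2t$. Consequently $m=|J|^{-1}\sum_{j\in J}a_{w_j}$ is on the
list, and
\[
  \|m-\mu_S\|^2=\frac{\|Z\|^2}{|J|^2}\le\frac{8\sigma_S^2}{r}
  \le\frac{8\sigma_S^2}{t}.\qedhere
\]
\end{proof}

\section{Recovery: completing the square}\label{sec:recovery}
The only obstacle to convexity in~\eqref{eq:L} is the term $-x^{\mathsf T}Ax$.
We absorb it as the cross term of a square. For $s\in\{1,\dots,n\}$ and
$m\in\mathbb Q^V$, define
\begin{equation}\label{eq:F}
  \boxed{\;F_{s,m}(x)=L(x)+\gamma s\,\|x-m\|^2+\frac1{4\gamma s}\,\|Ax-sm\|^2 .\;}
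\end{equation}

\begin{lemma}[A convex upper bound]\label{lem:recovery}
The function $F_{s,m}$ has the following properties.
\begin{enumerate}[label=(\alph*)]
  \item\label{it:convex} It is convex.
  \item\label{it:round} From any rational $x\in[0,1]^V$ one can compute, in
  polynomial time, a set $T$ with $\cost(T)-q(T)\le F_{s,m}(x)$.
  \item\label{it:negative} If $S$ is a witness of size $s$ and $m$ is a center
  for $S$, then $F_{s,m}(\one_S)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:convex} The terms of degree two in $F_{s,m}$ add up to
\[
  \frac12\Bigl(\sum_ux_u\Bigr)^2-x^{\mathsf T}Ax+\gamma s\|x\|^2
  +\frac{\|Ax\|^2}{4\gamma s}
  =\frac12\Bigl(\sum_ux_u\Bigr)^2+\gamma s\Bigl\|x-\frac{Ax}{2\gamma s}\Bigr\|^2
  \ge0 .
\]

\ref{it:round} Clearly $L(x)\le F_{s,m}(x)$. The coefficient of $x_u^2$ in $L$
is $\frac12-A_{uu}=-\frac12$, so $L$ is concave in each single coordinate. Set
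the coordinates in turn to $0$ or $1$, whichever gives the smaller value of $L$.
This never increases $L$, and it ends at an indicator vector $\one_T$.

\ref{it:negative} We bound the two added squares at $x=\one_S$
using~\eqref{eq:variance} and~\eqref{eq:center}. Since $8\gamma^2\le1$, the
first is
\[
  \gamma s\|\one_S-m\|^2
  \le2\gamma s\bigl(\|\one_S-\mu_S\|^2+\|\mu_S-m\|^2\bigr)
  \le2\gamma s\bigl(\|\one_S-\mu_S\|^2+\sigma_S^2\bigr)=4\gamma\cost(S).
\]
Since $A\one_S=s\mu_S$, the second is
\[
  \frac{s}{4\gamma}\|\mu_S-m\|^2\le2\gamma s\,\sigma_S^2\le4\gamma\cost(S).
\]
As $8\gamma=\varepsilon$, we conclude that
$F_{s,m}(\one_S)\le(1+\varepsilon)\cost(S)-q(S)<0$.
\end{proof}

\section{Approximate separation: assembling the oracle}\label{sec:together}
We use the following classical result.

\begin{fact}[Kozlov, Tarasov and Khachiyan~\cite{KTK80}]\label{fact:qp}
Given a convex quadratic function with rational coefficients and a nonempty
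polytope described by rational inequalities, an exact rational minimizer can be
computed deterministically in time polynomial in the input length.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm is as follows.
\begin{enumerate}
  \item If $q_u>d(u)/2=\cost(\{u\})$ for some $u$, return $\{u\}$.
  \item For every $v\in V$ with $U(v)\ne\emptyset$, every
  $m\in\mathcal M(U(v))$ and every $s\in\{1,\dots,n\}$, minimize $F_{s,m}$ over
  $[0,1]^V$. If the minimum is negative, round the minimizer by
  Lemma~\ref{lem:recovery}\ref{it:round} and return the resulting set.
  \item If no set has been returned, declare $q/(1+\varepsilon)$ feasible.
\end{enumerate}
Every returned set $T$ satisfies $q(T)>\cost(T)$. It remains to show that Step~3
is not reached when a witness exists. Suppose that Step~1 returns nothing, and
let $S$ be an inclusion-minimal witness. By Lemmas~\ref{lem:localization}
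and~\ref{lem:list}, Step~2 tries $s=|S|$ together with a center $m$ for $S$. By
Lemma~\ref{lem:recovery}\ref{it:negative}, the corresponding minimum is
negative, so a set is returned.

Step~2 solves at most $4t^{4t+2}n^4$ quadratic programs. They are convex by
Lemma~\ref{lem:recovery}\ref{it:convex}. The entries of each $m$ have a common
denominator of at most $2t$, so each program has encoding length polynomial in
$n+\langle q\rangle+\log t$. By Fact~\ref{fact:qp}, the total time is
$t^{O(t)}(n+\langle q\rangle)^{O(1)}$, where $t=64/\varepsilon^2$.
\end{proof}

\appendix

\section{Proofs of the corollaries}\label{app:corollaries}
Both reductions are standard and are outlined in~\cite{GS26}; the second goes
back to Karmarkar and Karp~\cite{KK82}. We run the oracle of
Theorem~\ref{thm:main} with accuracy $\eta=\varepsilon/3$, so that
$(1+\eta)^2\le1+\varepsilon$. Note that a nonempty set has cost $0$ if it is a
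connected component of $G$ and a clique, and has cost at least $1/2$ otherwise.

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
If a clique component has positive weight, return it. Otherwise let $u$ maximize
$q_u$. The optimum $\rho^*$ is at least $1/(2nq_u)$, so the set $T=\{u\}$
satisfies $\rho(T)\le n^2\rho^*$.

Apply the oracle to the vector $\rho(T)q/(1+\eta)$. If it declares feasibility,
then $\rho(T)\le(1+\eta)^2\rho^*$, and we return $T$. Otherwise it finds $T'$
with $q(T')>0$ and $\rho(T')<\rho(T)/(1+\eta)$, and we repeat with $T'$ in place
of $T$. There are $O(\eta^{-1}\log n)$ repetitions.
\end{proof}

\begin{fact}[{Ellipsoid method~\cite[Section~6.4]{GLS88}}]\label{fact:ellipsoid}
Let $Q\subseteq\mathbb R^n$ be defined by rational inequalities, each of
encoding length at most $\varphi$. Suppose that an oracle, given a rational
point, either confirms that it lies in $Q$ or returns one of these inequalities
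that it violates. A deterministic algorithm, given only $n$, $\varphi$ and the
oracle, finds a point of $Q$ or correctly declares $Q$ empty, using
$\poly(n,\varphi)$ steps and oracle calls.
\end{fact}

\begin{proof}[Proof of Corollary~\ref{cor:lp}]
If every component of $G$ is a clique, return the partition into components and
$q=0$. Otherwise, weight $1/2$ on one vertex of a non-clique component and $0$
elsewhere is dual feasible. Together with the partition into singletons, this
shows that $1/2\le\OPT_{\mathrm{LP}}\le n^2$.

For a target $\tau>0$, run the algorithm of Fact~\ref{fact:ellipsoid} on the
constraints of~\eqref{eq:dual} together with $q(V)\ge\tau$. Answer a query $q$
with the latter inequality if it is violated, and otherwise call our oracle.
Pass on the constraint that the oracle returns, or abort the run if it declares
feasibility. There are two possible outcomes.
\begin{enumerate}[label=(\roman*)]
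  \item The run is aborted or finds a point. We then have a feasible dual
  solution of value at least $\tau/(1+\eta)$.
  \item The run declares emptiness. Let $\mathcal S$ consist of the singletons
  and the polynomially many sets returned by the oracle. The same run is valid
  for the polyhedron defined by $q(V)\ge\tau$ and the constraints indexed by
  $\mathcal S$, so that polyhedron is empty too. By LP duality, the restriction
  of~\eqref{eq:primal} to $\mathcal S$ has value less than $\tau$. We compute an
  optimal basic solution of it, which has at most $n$ nonzero variables.
\end{enumerate}
Try $\tau_i=(1+\eta)^i/2$ for $i=0,1,2,\dots$ until outcome~(ii) first occurs.
By the bounds on $\OPT_{\mathrm{LP}}$, this happens at an index $i$ with
$1\le i=O(\eta^{-1}\log n)$. We then hold a primal solution of value less than
$\tau_i$. The preceding run gave a dual solution of value at least
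$\tau_i/(1+\eta)^2\ge\tau_i/(1+\varepsilon)$. The number of oracle calls and the
lengths of the queries are polynomial in $n$ and $1/\varepsilon$.
\end{proof}

\section{Applications}\label{app:applications}
Given $R\subseteq V$ and an integer $b\ge1$, call a set $S$ \emph{admissible} if
$|S\cap R|\le b$. The case $b=1$ is seeded clustering~\cite{GS26}, and the case
$R=V$ is capacitated clustering~\cite{Ma26}.

\begin{theorem}[Seeded and capacitated cluster LPs]
Theorem~\ref{thm:main} and Corollary~\ref{cor:lp} remain true, with the same
running times, when \eqref{eq:primal} and~\eqref{eq:dual} range over admissible
sets only and the returned set must be admissible.
\end{theorem}

\begin{proof}
Singletons are admissible, and so are all subsets of an admissible set. If an
admissible witness exists, it therefore contains an admissible inclusion-minimal
witness $S$. Add the constraint $\sum_{u\in R}x_u\le b$ to each convex program
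in Step~2. Since $\one_S$ satisfies it, some minimum is still negative.

To round the minimizer we use pipage steps~\cite{AS04}. Along the direction
$\one_{\{u\}}-\one_{\{v\}}$, the coefficient of degree two in~\eqref{eq:L} is
$2A_{uv}-2\le0$, so $L$ is concave in that direction. While two coordinates in
$R$ are fractional, we can thus shift weight between them until one becomes
integral, without increasing $L$ or changing their sum. Once at most one
coordinate in $R$ is fractional, finish as in
Lemma~\ref{lem:recovery}\ref{it:round}. The resulting set is admissible because
$b$ is an integer.

The proof of Corollary~\ref{cor:lp} applies with ``admissible clique'' in place
of ``clique''.
\end{proof}

\end{document}
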